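\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{rmk}{Remark}

\DeclareMathOperator{\sll}{SL}
\DeclareMathOperator{\spp}{Sp}
\DeclareMathOperator{\so}{SO}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Alt}{Alt}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\chitop}{\chi_{\mathrm{top}}}

\title{A Short Proof of Cases of the Shafarevich Conjecture\\
for Complete Intersections in Abelian Varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lu proved the Shafarevich conjecture for nondivisible complete intersections of $r$ hypersurfaces with proportional ample classes in an abelian variety of dimension $n\geq 10r^4+1000$. We give a shorter proof, which works for all $n\geq r+3$. The hard step is to show that a certain Tannaka group does not act through a wedge power. For this step, we replace the asymptotic analysis of Eulerian numbers by the Lefschetz theorem and a trace computation in the cohomology of the Galois closure of the Gauss map.
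\end{abstract}

\tableofcontents

\section{Introduction}

Fix a number field $K$, an $n$-dimensional abelian variety $A$ over $K$, and a finite set $S$ of places of $K$ containing the archimedean ones and those where $A$ has bad reduction. Then $A$ extends to an abelian scheme $\mathcal{A}$ over the ring $\mathcal{O}_{K,S}$ of $S$-integers. A subvariety of $A$ has \textit{good reduction outside $S$} when its closure in $\mathcal{A}$ is smooth over $\mathcal{O}_{K,S}$. We are concerned with the following subvarieties.

\begin{defn}
A subvariety $X\subset A$ is \textit{nondivisible} if no nonzero $a\in A(\overline{K})$ satisfies $X_{\overline{K}}+a=X_{\overline{K}}$. It is a \textit{complete intersection of type $(\phi_1,\ldots,\phi_r)$} if it has codimension $r$ and $X_{\overline{K}}$ is the scheme-theoretic intersection of hypersurfaces with N\'eron--Severi classes $\phi_1,\ldots,\phi_r$.
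\end{defn}

\begin{thm}\label{thm: main}
Let $r\geq 1$ and $n\geq r+3$, and let $\phi_1,\ldots,\phi_r$ be ample N\'eron--Severi classes. Assume that either
\begin{enumerate}
\item[(i)] $\phi_i=d_i\phi$ for an ample class $\phi$ and positive integers $d_1,\ldots,d_r$, or
\item[(ii)] $n>2r$.
\end{enumerate}
Then, up to translation by $A(K)$, only finitely many smooth, geometrically connected, nondivisible complete intersections $X\subset A$ of type $(\phi_1,\ldots,\phi_r)$ have good reduction outside $S$.
\end{thm}

Case (i) contains the main theorem of Lu \cite[Theorem 1.2]{lu}, which asserts finiteness up to isomorphism for $n\geq 10r^4+1000$, and for $n\geq 10r^2+1000$ when the $d_i$ are equal. Our purpose is to give a simpler proof of that theorem. The wider range comes out of the same argument.

Results of this kind go back to the work of Faltings \cite{faltings} on curves and abelian varieties. Inside a fixed abelian variety, Lawrence and Sawin \cite{ls} treated ample hypersurfaces. Kr\"amer and Maculan \cite{km,km2} treated many varieties of dimension less than $(n-1)/2$, using their work with Javanpeykar and Lehn \cite{jklm}.

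These papers, like \cite{lu} and the present one, use the method of Lawrence and Venkatesh \cite{lv}. The method shows that the integral points on the base of a family are not Zariski dense, given two inputs: an inequality among the Hodge numbers of the fibers, and big monodromy. To reach finiteness, one needs big monodromy over every subvariety of the moduli space along which the fibers vary modulo translation. Lawrence and Sawin found that this follows from a property of the geometric generic fiber alone, which we now recall.

Let $X$ be a smooth $d$-dimensional subvariety of an abelian variety over an algebraically closed field of characteristic zero. By \cite{kw}, the perverse sheaf $\delta_X=\overline{\mathbb{Q}}_{\ell,X}[d]$ generates a Tannakian category under convolution. Choose a fiber functor $\omega$. The Tannaka group acts faithfully on $V=\omega(\delta_X)$, a space of dimension $|\chitop(X)|$. We write $G^*_X$ for the derived subgroup of its identity component.

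\begin{defn}[See \S1.2 of \cite{jklm}]\label{defn: big}
We call $X$ \textit{symmetric up to translation} if $-X$ is a translate of $X$. In that case Poincar\'e duality gives a nondegenerate $G_X^*$-invariant form $\theta$ on $V$, symmetric for even $d$ and alternating for odd $d$. The group $G^*_X$ is \textit{big} if it equals $\so(V,\theta)$ or $\spp(V,\theta)$ accordingly when $X$ is symmetric up to translation, and equals $\sll(V)$ when it is not.
\end{defn}

We will deduce Theorem \ref{thm: main} from the following criterion.

\begin{thm}\label{thm: big}
Let $A$ be a complex abelian variety of dimension $n\geq 4$, and let $X\subset A$ be a smooth nondivisible subvariety with ample normal bundle and $0<\dim X<n$. Suppose that $H^i(A)\to H^i(X)$ is surjective for $i=1,2$, and that $|\chitop(X)|$ is not $27$, $56$, or a power of $2$. Then $G^*_X$ is big.
\end{thm}

The general theory in \cite{jklm} leaves one serious alternative to exclude, namely that $G_X^*$ acts as $\sll_m$ on the $k$th wedge power of its standard representation, with $2\leq k\leq m-2$. Two approaches to this case are in the literature. The one in \cite{jklm} studies sum morphisms and requires $\dim X<(n-1)/2$. The one in \cite{ls,lu} derives a system of equations between binomial coefficients and the numbers $\chi(X,\Omega^q_X)$, and shows by long estimates that it has no solution. Those estimates are the source of the bounds on $n$ in \cite{lu}.

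We use $H^2$ instead. By Kr\"amer's correspondence between weights and conormal varieties \cite{kramer}, in the wedge case the generic fiber of the Gauss map of $X$ consists, up to an isogeny, of the sums
\[z_I=\sum_{i\in I}z_i,\qquad I\subset\{1,\ldots,m\},\quad |I|=k,\]
for certain maps $z_1,\ldots,z_m$ from a Galois cover of $\PP^{n-1}$ to $A$. For $u\in H^2(A)$, the class $\sum_{i\in I}z_i^*u$ descends to the conormal variety of $X$. The hypothesis on $H^2(X)$ then forces it to equal $z_I^*v$ for some $v\in H^2(A)$, up to a multiple of the hyperplane class. But the first class is linear in the indicator function of $I$, while the second is quadratic. We show that this is too much to ask.

\begin{thm}\label{thm: no solution}
Let $Y$ be a normal complex projective variety with an action of a finite group $\Gamma$ such that $Y/\Gamma=\PP^{n-1}$, where $n\geq 4$. Let $h\in H^2(Y)$ be the pullback of the hyperplane class. Let $z_1,\ldots,z_m$ be morphisms from $Y$ to a complex abelian variety $A$, not all constant, which are permuted by $\Gamma$, and let $2\leq k\leq m-2$. Then for some $u\in H^2(A)$, the system of equations
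\begin{equation}\label{eq: system}
\sum_{i\in I}z_i^*u=z_I^*v+ch\qquad\text{for all } I\subset\{1,\ldots,m\}\text{ with }|I|=k
\end{equation}
has no solution $(v,c)\in H^2(A)\times\CC$.
\end{thm}

The proof takes about a page and involves no estimates. It replaces Section 5 and the appendix of \cite{lu}, the generalized Eulerian numbers on which they rely, and the appeal made there to \cite[Appendix B]{ls} for $r=1$. Its main tool is the trace from $Y$ to $\PP^{n-1}$. Taking traces along a rationally parametrized family of zero-cycles is a classical device; see \cite{mumford}, and \cite{voisin} for abelian varieties.

Besides textbook facts, we quote only the general results on integral points and Tannaka groups stated in Section \ref{section: reduction}. All of them are also used in \cite{lu}, except for Kr\"amer's correspondence (Theorem \ref{cited: weights}). That result takes the place of the argument by $p$-adic Hodge theory behind \cite[Lemma 4.4]{lu}. No result of \cite{lu} is assumed, although we keep its overall plan and reprove several of its preliminary statements.

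Section \ref{section: eulerian} records one bound on Eulerian numbers, and Section \ref{section: cohomology} establishes what we need about complete intersections. Section \ref{section: reduction} reduces Theorem \ref{thm: main} to Theorem \ref{thm: big}, and the latter to Theorem \ref{thm: no solution}. Section \ref{section: proof}, which can be read on its own, proves Theorem \ref{thm: no solution}.

Throughout, varieties are integral. For a complex variety, $H^*$ denotes singular cohomology with complex coefficients.

\section{Eulerian Numbers}\label{section: eulerian}

For $a\geq 1$, let $E(a,q)$ count the permutations of $\{1,\ldots,a\}$ with $q$ descents, and put
\[P_a(t)=\frac{1}{a!}\sum_{q=0}^{a-1}E(a,q)t^q.\]
The coefficients of $P_a$ are nonnegative and sum to $1$. We use three standard identities \cite[Chapter 1]{petersen}: the symmetry $E(a,q)=E(a,a-1-q)$, the recurrence
\[E(a,q)=(q+1)E(a-1,q)+(a-q)E(a-1,q-1),\]
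and Euler's generating function
\begin{equation}\label{eq: euler}
\sum_{a\geq 1}P_a(t)x^a=\frac{e^{(t-1)x}-1}{t-e^{(t-1)x}}.
\end{equation}

\begin{lemma}\label{lem: two thirds}
For $a\geq 2$, every coefficient of $P_a$ is at most $2/3$.
\end{lemma}

\begin{proof}
For even $a$, the symmetry groups the coefficients into equal pairs, so each is at most $1/2$. For odd $a\geq 3$, the recurrence and the even case give $E(a,q)\leq (a+1)\,(a-1)!/2\leq \frac{2}{3}\,a!$.
\end{proof}

\section{Cohomology of Complete Intersections}\label{section: cohomology}

In this section we work over $\CC$. Let $X=D_1\cap\cdots\cap D_r\subset A$ be a smooth complete intersection of dimension $d=n-r\geq 1$, where $D_i$ is a hypersurface with ample class $\phi_i$.

\subsection{The Lefschetz Theorem}

We recall the following well-known facts, which do not require the $D_i$ to be smooth.

\begin{lemma}\label{lem: lefschetz}
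The normal bundle of $X$ is ample, and $H^i(A)\to H^i(X)$ is bijective for $i<d$.
\end{lemma}

\begin{proof}
The normal bundle is $\bigoplus_i\mathcal{O}(D_i)|_X$, a sum of ample line bundles. The complement of $X$ is covered by the $r$ affine open sets $A\setminus D_i$. The Andreotti--Frankel theorem and Mayer--Vietoris therefore give $H^j(A\setminus X)=0$ for $j\geq n+r$. By Poincar\'e duality, $H^i(A,X)=0$ for $i\leq d$.
\end{proof}

\subsection{Computing the Euler Characteristics}

Put $b_q=(-1)^{d-q}\chi(X,\Omega^q_X)$ and $N=\sum_q b_q=(-1)^d\chitop(X)$. The next formula is that of \cite[Propositions 3.5 and 3.6]{lu}. We derive it in the way Hirzebruch treats complete intersections in projective space \cite{hirzebruch}.

\begin{prop}\label{prop: euler characteristics}
We have
\[\sum_q b_qt^q=\sum_{\substack{a_1,\ldots,a_r\geq 1\\ a_1+\cdots+a_r=n}}(\phi_1^{a_1}\cdots\phi_r^{a_r})\,P_{a_1}(t)\cdots P_{a_r}(t).\]
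In particular, $N$ is the sum of the positive intersection numbers $(\phi_1^{a_1}\cdots\phi_r^{a_r})$ appearing here.
\end{prop}

\begin{proof}
By Hirzebruch--Riemann--Roch, $\sum_q\chi(X,\Omega_X^q)(-t)^q$ is the integral over $X$ of the multiplicative class of $T_X$ attached to the power series $x(1-te^{-x})/(1-e^{-x})$, whose constant term is $1-t$. The bundle $T_A$ is trivial, the normal bundle has Chern roots $\phi_i$, and $[X]=\phi_1\cdots\phi_r$. Hence
\[\sum_q b_qt^q=(-1)^{n-r}(1-t)^n\int_A\prod_{i=1}^r\frac{1-e^{-\phi_i}}{1-te^{-\phi_i}}=(t-1)^n\int_A\prod_{i=1}^r\frac{e^{\phi_i}-1}{t-e^{\phi_i}}.\]
Only terms of degree $n$ in the $\phi_i$ contribute, so we may absorb the factor $(t-1)^n$ by replacing each $\phi_i$ with $(t-1)\phi_i$. Now apply \eqref{eq: euler}.
\end{proof}

\subsection{Verifying the Numerical Conditions}

The Lawrence--Venkatesh method needs the following inequality, first obtained in \cite[Proposition 3.7]{lu} by a case analysis.

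\begin{prop}\label{prop: inequality}
We have
\begin{equation}\label{eq: numerical}
(-1)^d\chi(X\times X,\Omega^d_{X\times X})\leq\tfrac12\chitop(X\times X).
\end{equation}
\end{prop}

\begin{proof}
Serre duality gives $b_q=b_{d-q}$, so by the K\"unneth formula the claim is that $\sum_q b_q^2\leq N^2/2$.

Since $n>r$, each product $P_{a_1}\cdots P_{a_r}$ in Proposition \ref{prop: euler characteristics} has a factor with $a_i\geq 2$. The coefficients of that factor are at most $2/3$ by Lemma \ref{lem: two thirds}. Multiplying by a polynomial whose coefficients are nonnegative and sum to $1$ preserves this bound. Thus $0\leq b_q\leq 2N/3$ for all $q$.

Let $\mu=b_{d/2}$ if $d$ is even, and $\mu=0$ otherwise. The $b_q$ with $q\neq d/2$ occur in equal pairs and sum to $N-\mu$, so each is at most $(N-\mu)/2$. Therefore
\[\sum_q b_q^2\leq\mu^2+\frac{(N-\mu)^2}{2}=\frac{N^2}{2}-\mu\Bigl(N-\frac{3\mu}{2}\Bigr)\leq\frac{N^2}{2}.\qedhere\]
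\end{proof}

We also need the divisibility observed in the proof of \cite[Proposition 4.3]{lu}.

\begin{lemma}\label{lem: six}
If $n\geq 4$ and the $\phi_i$ satisfy (i) or (ii) of Theorem \ref{thm: main}, then $6$ divides $N$ and $N\geq 12$.
\end{lemma}

\begin{proof}
In case (i), each $(\phi_1^{a_1}\cdots\phi_r^{a_r})$ is a positive multiple of $(\phi^n)$, and hence of $n!$ by Riemann--Roch. This covers $r=1$. In case (ii) with $r\geq 2$, the sum for $N$ has at least two terms, and in each of them some $a_i$ is at least $3$. The class $\phi_i^{a_i}$ is divisible by $a_i!$ in the exterior algebra $H^*(A,\mathbb{Z})$, so each term is a positive multiple of $6$.
\end{proof}

\section{Reduction to the Cohomological Statement}\label{section: reduction}

\subsection{The Lawrence--Venkatesh Output}

We first deduce Theorem \ref{thm: main} from Theorem \ref{thm: big}, along the lines of \cite{ls,km,lu}. By a \textit{family} we mean a closed subscheme $\mathcal{X}\subset A\times T$ that is smooth over a smooth geometrically connected variety $T$, with geometrically connected fibers of some dimension $d$.

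A complex family \textit{has big monodromy for most tuples of torsion characters} if the following holds for each $p\geq 1$ (see \cite[\S1.5]{km}). Consider $p$-tuples $(L_1,\ldots,L_p)$ of rank one local systems of finite order on $A$, viewed as characters of $\pi_1(A^p)$. Outside finitely many torsion translates of character groups of lower-dimensional quotients of $A^p$, the groups $H^*(\mathcal{X}_t,L_i)$ are concentrated in degree $d$, and the algebraic monodromy group of $\bigoplus_iH^d(\mathcal{X}_t,L_i)$ contains as a normal subgroup the product of the $p$ groups $\sll$, $\so$ or $\spp$ prescribed as in Definition \ref{defn: big}. We use this notion only to link the next two theorems, which we quote in the generality that we need.

\begin{thm}[Theorem 4.10 of \cite{jklm}]\label{cited: monodromy}
Let $\mathcal{X}\subset A\times T$ be a complex family whose geometric generic fiber $\mathcal{X}_{\overline{\eta}}$ is nondivisible, has ample normal bundle, and satisfies $|\chitop(\mathcal{X}_{\overline{\eta}})|>8$. Suppose that $G^*_{\mathcal{X}_{\overline{\eta}}}$ is big, and that $\mathcal{X}_{\overline{\eta}}$ is not the translate of a complex subvariety of $A$ by a point of $A(\overline{\eta})$. Then the family has big monodromy for most tuples of torsion characters.
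\end{thm}

\begin{thm}[Theorem D of \cite{km}]\label{cited: nondensity}
Let $\mathcal{X}\subset A\times T$ be a family over $K$ whose geometric fibers satisfy \eqref{eq: numerical}, and whose base change along an embedding $K\subset\CC$ has big monodromy for most tuples of torsion characters. Then for any finite set of places $S'$ and any flat model $\mathcal{T}$ of $T$ of finite type over $\mathcal{O}_{K,S'}$, the set $\mathcal{T}(\mathcal{O}_{K,S'})$ is not Zariski dense in $T$.
\end{thm}

\begin{proof}[Proof of Theorem \ref{thm: main}, assuming Theorem \ref{thm: big}]
Fix an embedding $K\subset\CC$. After enlarging $S$, choose a relatively ample line bundle on $\mathcal{A}$, with class $\lambda$ on $A$. Let $\Sigma$ be the set of subvarieties in the theorem. By the Koszul resolution and Riemann--Roch, they all have the Hilbert polynomial $s\mapsto\int_Ae^{s\lambda}\prod_i(1-e^{-\phi_i})$. In the corresponding Hilbert scheme of $\mathcal{A}$, let $\mathcal{H}$ be the open subscheme over which the universal family is smooth. It is of finite type over $\mathcal{O}_{K,S}$, and good reduction gives $\Sigma\subset\mathcal{H}(\mathcal{O}_{K,S})$.

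Let $W$ be one of the finitely many irreducible components of the Zariski closure of $\Sigma$ in $\mathcal{H}_K$. It suffices to show that any two members of $\Sigma\cap W$ differ by translation by a point of $A(K)$. We may assume $\dim W>0$.

As its $K$-points are dense, $W$ is geometrically irreducible. Let $T\to W$ be a resolution of singularities. For some finite $S'\supset S$, it spreads out to a proper morphism $\mathcal{T}\to\mathcal{H}_{\mathcal{O}_{K,S'}}$ with $\mathcal{T}$ flat over $\mathcal{O}_{K,S'}$. The points of $\Sigma\cap W$ over which $T\to W$ is an isomorphism lift to $T(K)$, and then to $\mathcal{T}(\mathcal{O}_{K,S'})$ by properness. So $\mathcal{T}(\mathcal{O}_{K,S'})$ is Zariski dense in $T$.

Let $\mathcal{X}\to T$ be the pullback of the universal family. Some of its fibers belong to $\Sigma$, and Section \ref{section: cohomology} applies to these with $d\geq 3$. Connectedness, Euler characteristics, and the surjectivity of restriction from $A$ in $\ell$-adic cohomology are constant in a smooth projective family. Ampleness of the normal bundle is an open condition on $T$. So is nondivisibility, because the relative stabilizer is a proper group scheme over $T$. Hence all geometric fibers satisfy \eqref{eq: numerical}, by Proposition \ref{prop: inequality}. Moreover, by Lemmas \ref{lem: lefschetz} and \ref{lem: six}, the geometric generic fiber $\mathcal{X}_{\overline{\eta}}$ of $\mathcal{X}_\CC\to T_\CC$ has $|\chitop|\geq 12$ and satisfies the hypotheses of Theorem \ref{thm: big}, once we choose a field isomorphism $\overline{\CC(T)}\simeq\CC$. Thus $G^*_{\mathcal{X}_{\overline{\eta}}}$ is big.

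Since the integral points of $T$ are dense, Theorems \ref{cited: monodromy} and \ref{cited: nondensity} force $\mathcal{X}_{\overline{\eta}}$ to be a translate of some $X_0\subset A_\CC$. The translates of $X_0$ form a closed subset of the Hilbert scheme, as $A$ is proper, so this subset contains $W_\CC$. Any $X,X'\in\Sigma\cap W$ therefore satisfy $X'_\CC=X_\CC+a$ for some $a\in A(\CC)$. Nondivisibility makes $a$ unique. It is thus fixed by $\Aut(\CC/K)$, which means that $a\in A(K)$.
\end{proof}

\subsection{The Gauss Map Approach to Monodromy}

We next deduce Theorem \ref{thm: big} from Theorem \ref{thm: no solution}. For the rest of this section, $X\subset A$ is as in Theorem \ref{thm: big}. Let $\PP\simeq\PP^{n-1}$ be the space of lines in $H^0(A,\Omega^1_A)$. The \textit{conormal variety}
\[\Lambda_X=\{(x,[\alpha])\in X\times\PP:\alpha|_{T_xX}=0\}\]
is a projective bundle over $X$ and has dimension $n-1$. The \textit{Gauss map} is the projection $\gamma\colon\Lambda_X\to\PP$. The bundle $\gamma^*\mathcal{O}(1)$ is the tautological quotient of the normal bundle, so it is ample, and $\gamma$ is finite and surjective. By the projective bundle formula and the surjectivity of $H^2(A)\to H^2(X)$,
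\begin{equation}\label{eq: span}
H^2(\Lambda_X)\text{ is spanned by the image of }H^2(A)\text{ and }c_1(\gamma^*\mathcal{O}(1)).
\end{equation}

\begin{thm}[Theorem A, Corollary 5.15 and \S1.4 of \cite{jklm}]\label{cited: minuscule}
Let $X$ be a smooth nondivisible positive-dimensional subvariety with ample normal bundle in an abelian variety $A$ of dimension at least $3$.
\begin{enumerate}
\item[(a)] The group $G_X^*$ is simple, unless addition induces an isomorphism $X_1\times X_2\simeq X$ for some smooth positive-dimensional subvarieties $X_1,X_2\subset A$.
\item[(b)] The representation $V$ of $G^*_X$ is irreducible and minuscule.
\item[(c)] The space $V$ has a nondegenerate $G_X^*$-invariant bilinear form if and only if $X$ is symmetric up to translation.
\end{enumerate}
\end{thm}

Our $X$ is not a product as in (a); compare \cite[Remark 6.3]{jklm}. If it were, we could pull back a nonzero holomorphic $1$-form from $X_2$ to $X$. Since $H^1(A)\to H^1(X)$ is surjective, the result would be the restriction of some nonzero $\alpha\in H^0(A,\Omega^1_A)$. Its zero locus would be a union of copies of $X_1$, hence empty or infinite. But this zero locus is $\gamma^{-1}([\alpha])$, which is finite and nonempty.

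So $G_X^*$ is simple. The minuscule representations of simple groups, tabulated in \cite[\S1.4]{jklm}, are:
\begin{enumerate}
\item standard representations of $\sll$, $\spp$ and $\so$;
\item the $k$th wedge power of the standard representation of $\sll_m$, for $2\leq k\leq m-2$;
\item spin and half-spin representations, whose dimensions are powers of $2$;
\item the representations of $E_6$ and $E_7$ of dimensions $27$ and $56$.
\end{enumerate}
The hypothesis on $\dim V=|\chitop(X)|$ excludes the last two cases. In the first case $G_X^*$ is big, by (c) and because an invariant bilinear form on an irreducible representation is unique up to a scalar. It remains to exclude the second case.

Let $F=\CC(\PP)$, and let $\Phi\subset X(\overline{F})$ be the geometric generic fiber of $\gamma$. The following is an instance of Kr\"amer's correspondence \cite[Theorem 7]{kramer}, in which the $z_i$ play the role of the weights of the standard representation.

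\begin{thm}[See Theorem 7.4 of \cite{jklm}]\label{cited: weights}
Let $X\subset A$ be smooth, nondivisible and of positive dimension. Suppose that $G_X^*$ acts on $V$ as $\sll_m$ acts on the $k$th wedge power of its standard representation, with $2\leq k\leq m-2$. Then there are an integer $e\geq 1$ and points $z_1,\ldots,z_m\in A(\overline{F})$ such that the zero-cycle $\sum_i[z_i]$ is invariant under $\Gal(\overline{F}/F)$, and we have an equality of zero-cycles
\[\sum_{|I|=k}[z_I]=\sum_{x\in\Phi}[ex].\]
\end{thm}

In the language of these references, this is the identity $\Alt^k\Lambda=[e]_*\Lambda_X$ for an effective clean cycle $\Lambda$, read on the geometric generic fiber over $\PP$. It holds in every codimension, and by itself it excludes nothing.

We will use the standard fact that, for a finite group $\Gamma$ acting on a complex projective variety $Y$, pullback identifies $H^*(Y/\Gamma)$ with $H^*(Y)^\Gamma$.

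\begin{lemma}\label{lem: foundation}
In the second case, there are $Y$, $\Gamma$ and $z_1,\ldots,z_m$ satisfying the hypotheses of Theorem \ref{thm: no solution}, for which \eqref{eq: system} has a solution for every $u\in H^2(A)$.
\end{lemma}

\begin{proof}
Take $e$ and the $z_i$ from Theorem \ref{cited: weights}. Since $\Lambda_X$ is irreducible, $\Phi$ is a single Galois orbit, and each of its points lies over the generic point of $X$. Suppose that $x,x'\in\Phi$ satisfy $ex=ex'$. Then $a=x'-x$ is torsion, so it lies in $A(\CC)$. As $x$ is generic and $x+a\in X(\overline{F})$, we get $X+a=X$, and so $a=0$. It follows that the $z_I$ are pairwise distinct, and hence so are the $z_i$. We may therefore label $\Phi=\{x_I\}$ so that $ex_I=z_I$. The Galois group permutes the indices $1,\ldots,m$ compatibly with this labeling, and it is transitive on $k$-element subsets.

Let $F'/F$ be a finite Galois extension over which all these points are defined. Let $\Gamma$ be its Galois group, and let $Y$ be the normalization of $\PP$ in $F'$, so that $Y/\Gamma=\PP$. Because $\Lambda_X$ is normal and finite over $\PP$, the point $x_I$ extends to a morphism $Y\to\Lambda_X$ over $\PP$, which identifies $\Lambda_X$ with the quotient of $Y$ by the stabilizer $\Gamma_I$ of $I$. In particular, the $x_I$ and $z_I$ are nonconstant morphisms $Y\to A$.

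Each $z_i-z_j$ is a difference of two of the $z_I$. Hence $kz_i=z_I+\sum_{j\in I}(z_i-z_j)$ is a morphism too. Replacing $z_i$ by $kz_i$ and $e$ by $ke$, we obtain morphisms $z_i\colon Y\to A$ as in Theorem \ref{thm: no solution}.

Now let $u\in H^2(A)$, and fix one subset $I$. The class $\sum_{i\in I}z_i^*u$ is $\Gamma_I$-invariant, so it comes from $H^2(\Lambda_X)$. By \eqref{eq: span}, it equals $x_I^*v'+ch$ for some $v'\in H^2(A)$ and $c\in\CC$. Multiplication by $e$ acts on $H^2(A)$ as the scalar $e^2$, so $x_I^*v'=z_I^*v$ with $v=v'/e^2$. This is the equation in \eqref{eq: system} indexed by $I$. Applying $\Gamma$ gives all the others, with the same $v$ and $c$.
\end{proof}

Thus Theorem \ref{thm: no solution} excludes the second case, and Theorem \ref{thm: big} follows from it.

\section{Cohomological Proof of Big Monodromy}\label{section: proof}

We now prove Theorem \ref{thm: no solution}. Suppose to the contrary that \eqref{eq: system} has a solution for every $u\in H^2(A)$, and put $Z_i=z_i(Y)$. We will show both that $\dim Z_1+\dim Z_2\geq 3$ and that $\dim Z_i\leq 1$ for all $i$.

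\subsection{Preliminary Control of the Mixed Terms}

For any $\xi\in H^*(A)$, write $\xi_i=z_i^*\xi$. The trace $\sum_j\xi_j$ is $\Gamma$-invariant, so it comes from $\PP^{n-1}$. Therefore
\begin{equation}\label{eq: trace}
\sum_j\xi_j=0\quad\text{if }\deg\xi\text{ is odd},\qquad\sum_j\xi_j\in\CC h\quad\text{if }\deg\xi=2.
\end{equation}
For $v\in H^2(A)=\bigwedge^2H^1(A)$, define $v_{ij}\in H^2(Y)$, linearly in $v$, by
\[(\beta\beta')_{ij}=\tfrac12(\beta_i\beta'_j-\beta'_i\beta_j),\qquad\beta,\beta'\in H^1(A).\]
Then $v_{ij}=v_{ji}$ and $v_{ii}=v_i$. Since $z_I^*\beta=\sum_{i\in I}\beta_i$ in degree one, we have $z_I^*v=\sum_{i,j\in I}v_{ij}$. Let $\alpha\in H^1(A)$. Applying \eqref{eq: trace} to $\beta$ and $\beta'$, and then to $\beta\alpha$ and $\beta'\alpha$, gives
\begin{equation}\label{eq: mixed trace}
\sum_jv_{ij}=0,\qquad\sum_jv_{ij}\alpha_j\in h\cdot H^1(Y).
\end{equation}

\begin{lemma}\label{lem: pairs}
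For every $u\in H^2(A)$, there are $w\in H^2(A)$ and $b\in\CC$ such that
\begin{equation}\label{eq: pairs}
w_{ij}=u_i+u_j+bh\qquad\text{for all }i\neq j.
\end{equation}
\end{lemma}

\begin{proof}
Let $(v,c)$ solve \eqref{eq: system}. Fix $i\neq j$, and let $J$ consist of $k-1$ of the other $m-2$ indices. Subtracting the equations for $J\cup\{i\}$ and $J\cup\{j\}$ gives
\[u_i-u_j=v_{ii}-v_{jj}+2\sum_{l\in J}(v_{il}-v_{jl}).\]
So the last sum does not depend on $J$. Since $0<k-1<m-2$, exchanging one element of $J$ shows that $\delta=v_{il}-v_{jl}$ is the same for all $l\neq i,j$. By \eqref{eq: mixed trace},
\[0=\sum_{l=1}^m(v_{il}-v_{jl})=v_{ii}-v_{jj}+(m-2)\delta.\]
Combining the two displays, we find $u_i-u_j=(2k-m)\delta$. With $w=(2k-m)v$, this reads
\[w_{il}-u_i-u_l=w_{jl}-u_j-u_l\qquad\text{for all distinct }i,j,l.\]
Hence the class $w_{ij}-u_i-u_j$ does not depend on the pair $\{i,j\}$. It is then $\Gamma$-invariant, so it is a multiple of $h$.
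\end{proof}

\subsection{The Lower Bound on the Dimensions}

\begin{lemma}\label{lem: lower}
We have $\dim Z_1+\dim Z_2\geq 3$.
\end{lemma}

\begin{proof}
The class $h$ is ample and $\dim Y\geq 3$, so $h^3\neq 0$. It therefore suffices to show that $h$ is a pullback along $(z_1,z_2)\colon Y\to Z_1\times Z_2$.

Apply Lemma \ref{lem: pairs} to an ample class $u$. If $b\neq 0$, we are done, since $bh=w_{12}-u_1-u_2$. If $b=0$, take $i=1$ in \eqref{eq: pairs} and sum over $j\neq 1$. By \eqref{eq: mixed trace}, this yields
\[\sum_ju_j=-w_{11}-(m-2)u_1.\]
The right side is pulled back from $Z_1$. The left side is a multiple of $h$ by \eqref{eq: trace}. It is nonzero, because it has positive degree on any curve on which some $z_j$ is nonconstant.
\end{proof}

\subsection{The Upper Bound on the Dimensions}

\begin{lemma}\label{lem: degree three}
For all $i$, all $u\in H^2(A)$ and all $\alpha\in H^1(A)$, we have $u_i\alpha_i\in h\cdot H^1(Y)$.
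\end{lemma}

\begin{proof}
Multiply \eqref{eq: pairs} by $\alpha_j-\alpha_i$. The resulting equation holds for $j=i$ as well, so we may sum it over all $j$:
\[\sum_jw_{ij}\alpha_j-\Bigl(\sum_jw_{ij}\Bigr)\alpha_i=(u_i+bh)\sum_j\alpha_j+\sum_j(u\alpha)_j-\Bigl(\sum_ju_j+mbh\Bigr)\alpha_i-mu_i\alpha_i.\]
By \eqref{eq: trace} and \eqref{eq: mixed trace}, every term other than $mu_i\alpha_i$ lies in $h\cdot H^1(Y)$.
\end{proof}

\begin{lemma}\label{lem: upper}
For all $i$, we have $\dim Z_i\leq 1$.
\end{lemma}

\begin{proof}
Pull all classes back to a projective resolution of singularities $\widetilde{Y}$ of $Y$. There $h$ is represented by the pullback of the Fubini--Study form, which is semipositive everywhere and positive on a dense open set. Hence $\int_{\widetilde{Y}}\tau\overline{\tau}h^{n-1-p}\neq 0$ for each nonzero holomorphic $p$-form $\tau$. Since $n\geq 4$, we conclude that
\begin{equation}\label{eq: positivity}
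\tau\in H^{p,0}(\widetilde{Y}),\quad p\leq 2,\quad h\tau\overline{\tau}=0\qquad\Longrightarrow\qquad\tau=0.
\end{equation}

Let $\alpha,\beta\in H^{1,0}(\widetilde{Y})$ be pullbacks along $z_i$ of holomorphic $1$-forms on $A$. By Lemma \ref{lem: degree three},
\[\alpha\beta\overline{\alpha}=h\eta\]
for some $\eta\in H^1(\widetilde{Y})$. Taking components of type $(2,1)$, we may assume that $\eta$ has type $(1,0)$. We now apply \eqref{eq: positivity} three times. Multiplying the equation by $\alpha$ gives $h\alpha\eta=0$, so $\alpha\eta=0$. Multiplying it by $\overline{\eta}$ then gives $h\eta\overline{\eta}=\alpha\beta\,\overline{\alpha\eta}=0$, so $\eta=0$. Finally, multiplying it by $\overline{\beta}$ gives $\alpha\beta\,\overline{\alpha\beta}=0$, so $\alpha\beta=0$.

Thus every holomorphic $2$-form on $A$ pulls back to zero on $\widetilde{Y}$. The differential of $z_i$ therefore has rank at most one.
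\end{proof}

Lemmas \ref{lem: lower} and \ref{lem: upper} contradict each other. This proves Theorem \ref{thm: no solution}, and with it Theorems \ref{thm: big} and \ref{thm: main}.

\begin{rmk}
Wedge powers do occur when $X$ is a symmetric power of a curve embedded in its Jacobian; see \cite[Theorem B]{jklm}. In that example $H^2(X)$ contains a class that does not come from $A$, namely the class of the locus of divisors through a fixed point of the curve. The argument above shows that, for $n\geq 4$, a wedge power always forces $H^2(X)$ to contain a class not coming from $A$.
\end{rmk}

\end{document}
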